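\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\tw}{\tilde w}
\newcommand{\tz}{\tilde z}
\newcommand{\ta}{\tilde a}
\newcommand{\tq}{\tilde q}
\newcommand{\vv}{\mathbf v}
\newcommand{\slt}{\mathfrak{sl}_2}

\title{Algebraically general para-K\"ahler Einstein spaces in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Algebraically general para-K\"ahler Einstein spaces with $\Lambda\ne0$ are studied locally. Explicit metrics with exactly two Killing vectors and with exactly one Killing vector are constructed. It is shown that such a space has at most three Killing vectors, and the field equations are reduced for every 3D algebra, including the semisimple one. Among the metrics with three Killing vectors, the example of Chudecki and Dobrski is proved to be the only one which can be expressed, in any coordinates, by algebraic functions, exponentials and quadratures.

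\medskip
\noindent\textbf{Key words:} para-K\"ahler Einstein spaces, exact solutions, Killing vectors, Liouvillian functions.

\section{Introduction}

A 4D metric of neutral signature induces a rank 2 distribution on its bundle of self-dual null planes \cite{AN}. For a para-K\"ahler Einstein (pKE) metric with $\Lambda\neq0$ this is generically a $(2,3,5)$-distribution, and its Cartan quartic has the same Petrov--Penrose type as the anti-self-dual (ASD) Weyl tensor \cite{BMN}. The algebraically degenerate pKE-metrics are well understood \cite{BMN,Ch1,Ch2}. Much less is known about the algebraically general ones, which we call \textsl{gpKE-metrics}, as in \cite{CD}.

Chudecki and Dobrski \cite{CD} studied gpKE-spaces with a 3D symmetry algebra containing a 2D abelian subalgebra. They reduced the field equations to several Abel equations and found one particular solution, with the algebra $A_{3,5}^{-1/2}$ \cite[Eq.~(5.2)]{CD}. We call it \textsl{the CD-metric}. To our knowledge it has remained the only explicit gpKE-metric. The other Abel equations were left unsolved, and semisimple and smaller algebras were left open. This raises the question
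\[
\textbf{Q}:\quad\text{Which gpKE-metrics have a closed form, and how few symmetries can they have?}
\]
We obtain the following answers.
\begin{enumerate}
\item A gpKE-space has at most three Killing vectors. If it has three, it is governed either by one Abel equation with a single parameter or by one system of two first-order equations (Theorems \ref{th:solv} and \ref{th:sl}, Corollary \ref{cor:dim}).
\item The CD-metric is the \emph{only} closed-form gpKE-metric with three Killing vectors (Theorem \ref{th:unique}). Thus the unsolved equations of \cite{CD} yield no further closed-form metrics.
\item There are explicit gpKE-metrics with \emph{exactly two} Killing vectors and with \emph{exactly one} (Theorems \ref{th:two} and \ref{th:one}). Their components are rational functions.
\end{enumerate}
We have not found an explicit example without Killing vectors.

\subsection{Role of the potential}

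The analysis in \cite{CD} uses the second Pleba\'nski formalism. We work with the para-K\"ahler potential instead. In the new examples its exponential is the critical value of a quadratic polynomial whose coefficients depend on an auxiliary parameter. This is similar in spirit to Tod's quadric ansatz for the Toda equation \cite{Tod}.

Several other ingredients have a history. Lemma \ref{lem:toric}, and the exclusion of algebras with a centre and of $A_{3,3}$, are found in \cite{CD}; we reprove them in our variables. In Riemannian signature the semisimple system is that of Dancer and Strachan \cite{DS} (see also \cite{MR}). Our derivation needs no assumption that the metric is diagonal or that the orbits are non-null. The obstructions to closed forms follow the ideas of Singer \cite{Singer} and Casale \cite{Casale}. We need them for parametrized curves, so we include a proof.

\subsection{Structure of the paper}

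Section \ref{s2} collects standard facts. Section \ref{s3} treats spaces with three Killing vectors, and Section \ref{s4} decides which of them have a closed form. The examples are in Section \ref{s5}, which can be read directly after Section \ref{s2}.

All considerations are local and refer to generic points. Metrics are holomorphic, real-analytic metrics are complexified, and $\Lambda\ne0$. The number of Killing vectors means the dimension of the algebra of their germs. On a connected analytic space it does not depend on the point \cite{Nomizu}.

\section{Para-K\"ahler Einstein spaces}\label{s2}

\subsection{Field equations}

In coordinates $(x^i)=(w,z)$, $(\tilde x^j)=(\tw,\tz)$ a pKE-metric reads
\begin{equation}
\tfrac12ds^2=V_{i\tilde j}\,dx^id\tilde x^j,\qquad \det(V_{i\tilde j})=e^{-\Lambda V}.
\end{equation}
The null distributions $H=\langle\partial_w,\partial_z\rangle$ and $\widetilde H=\langle\partial_{\tw},\partial_{\tz}\rangle$ are parallel, and so is the form $\omega=V_{i\tilde j}\,dx^i\wedge d\tilde x^j$. If $V=\frac3\Lambda\ln\phi+\mathrm{const}$, the field equation becomes Fefferman's equation \cite{Feff}
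\begin{equation}\label{feff}
\mathcal J(\phi):=\det\begin{pmatrix}\phi&\phi_{\tilde j}\\ \phi_i&\phi_{i\tilde j}\end{pmatrix}=\mathrm{const}\neq0 .
\end{equation}
Throughout the paper $x:=z+\tz$ and $y:=w+\tw$. Two solutions recur. \textsl{The product metric} $\phi=(xy)^{2/3}$ has type [D]. \textsl{The dancing metric} $\phi=y-x^2$ is the unique pKE-metric of type [O].

\subsection{Criteria for the ASD Weyl tensor}

Up to a constant factor the curvature is
$R_{i\tilde jk\tilde l}=V_{ik\tilde j\tilde l}-V^{\tilde mn}V_{ik\tilde m}V_{n\tilde j\tilde l}$.
Let $e_1,e_2$ be a frame of $H$ and $\tilde e^1,\tilde e^2$ the dual frame of $\widetilde H$. Put $e=\zeta e_1+e_2$ and $\tilde e=\tilde e^1-\zeta\tilde e^2$. The ASD Weyl tensor is the quartic
\[
R(e,\tilde e,e,\tilde e)=c_0\zeta^4+4c_1\zeta^3+6c_2\zeta^2+4c_3\zeta+c_4 .
\]
The metric is algebraically general when the scalar invariant
\[
\mathcal D=(c_0c_4-4c_1c_3+3c_2^2)^3-27\,(c_0c_2c_4+2c_1c_2c_3-c_2^3-c_0c_3^2-c_1^2c_4)^2
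\]
is nonzero. The real types $[\mathrm I_r]$, $[\mathrm I_{rc}]$, $[\mathrm I_c]$ have four, two and no real roots.

A totally null plane is ASD if and only if it meets $H$ and $\widetilde H$ in lines. We use the complex Goldberg--Sachs theorem \cite{PH} in the following form. If an Einstein space has an integrable distribution of ASD null planes, then $\mathcal D=0$. Conversely, a multiple root of a nonzero quartic defines such a distribution.

\subsection{Killing vectors}

A Killing vector preserves $H$ and $\widetilde H$. Hence $K=K'+K''$, where $K'$ is a vector field in $(w,z)$ and $K''$ is one in $(\tw,\tz)$. The function $\mu_K=K'(V)-\Lambda^{-1}\operatorname{div}K'$ is a constant multiple of the trace of $\nabla K$ on $H$. It satisfies
\begin{equation}\label{moment}
\iota_K\omega=d\mu_K,\qquad K_1(\mu_{K_2})=\mu_{[K_1,K_2]} .
\end{equation}
In particular $K'=0$ forces $K=0$, and by symmetry so does $K''=0$.

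\section{Spaces with three Killing vectors}\label{s3}

\subsection{Solvable algebras}

\begin{lemma}\label{lem:toric}
Two independent commuting Killing vectors of a gpKE-space can be brought to the form $\partial_z-\partial_{\tz}$, $\partial_w-\partial_{\tw}$. Then $V=-u(x,y)/\Lambda+\mathrm{const}$, where
\begin{equation}\label{MA}
u_{xx}u_{yy}-u_{xy}^2=e^u .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $K_2'=fK_1'$. Then $f(w,z)$ is not constant and $K_1'(f)=0$. The field $Z=K_2-fK_1$ is nonzero, lies in $\widetilde H$ and commutes with $K_1'$. By (\ref{moment}), $\omega(K_1',Z)=\omega(K_1,K_2)=0$. So $K_1'$ and $Z$ span an integrable ASD null distribution, which is impossible. The same applies to $K_1'',K_2''$. Hence both pairs can be straightened. In the new coordinates $-\Lambda^{-1}\ln\det(V_{i\tilde j})$ is an invariant potential.
\end{proof}

A solvable 3D algebra has a 2D abelian ideal, on which a third generator acts by a matrix $M$ defined up to scale.

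\begin{theorem}\label{th:solv}
Let a gpKE-space admit a solvable 3D algebra of Killing vectors. Then $M$ is either $\operatorname{diag}(1,m)$ with $m\neq0,1$, or a Jordan block with eigenvalue $1$. The metric is determined by $M$ and a solution $E(\xi)\not\equiv0$ of
\begin{equation}\label{abel}
(E-\xi^2+\delta)\,E_\xi=(\xi^2-4\xi-\delta)\,E,
\end{equation}
where $\delta=(m-1/m)^2$ in the first case and $\delta=0$ in the second.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:toric} to the ideal. The third generator induces a nonzero affine vector field $T$ in the $(x,y)$-plane with linear part $M$, and $Tu=-2\operatorname{tr}M$.

Suppose that $M$ is singular. After a linear change, $T$ commutes with $\partial_x$. Then $Tu_x=Tu_{xx}=0$, so $du_x\wedge du_{xx}=0$. This says that the ASD null distribution $\langle\partial_z,\ u_{xy}\partial_{\tz}-u_{xx}\partial_{\tw}\rangle$ is integrable, a contradiction. So $M$ is invertible, and we may take $T$ linear.

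If $M$ is scalar, then $e^{-u/2}=x^2q(y/x)$ and (\ref{MA}) gives $2qq''-q'^2=-\frac14$. Hence $q'''=0$. So $e^{-u/2}$ is a nondegenerate quadratic form, and the metric is the product.

For $T=x\partial_x+my\partial_y$ write $u=-2\ln(xy)+v(\tau)$, with $\tau=m\ln x-\ln y$ and $p=v'$. Eq.~(\ref{MA}) becomes
\[
\big(2+2m^2+m(m-1)p\big)\,v''=e^v-(2-mp)(2+p).
\]
Put $\xi=(1-m)\big(p-\frac{1-m}m\big)$ and $E=-\frac{(1-m)^2}me^v$.

For $T=x\partial_x+(x+y)\partial_y$ write $u=-4\ln x+v(\tau)$, with $\tau=y/x-\ln x$ and $p=v'$. Then $(4-p)v''=e^v+p^2$. Put $\xi=p$ and $E=-e^v$.

If $p$ is constant, then so is $e^v$, and $p=0$. This gives the product in the first case and is impossible in the second. So $p$ can serve as a variable, and $(e^v)'=pe^v$ yields (\ref{abel}) in both cases. Conversely, $E(\xi)$ determines $v$ up to a shift of $\tau$, which is absorbed by a linear change of $(x,y)$.
\end{proof}

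\begin{corollary}\label{cor:dim}
A gpKE-space has at most three Killing vectors.
\end{corollary}

\begin{proof}
By Theorem \ref{th:solv}, no 3D subalgebra of the Killing algebra $\mathfrak g$ has a nontrivial centre. Suppose that $\dim\mathfrak g\ge4$. By the Levi decomposition, either $\mathfrak g=\slt\oplus\C$ or $\mathfrak g$ contains a solvable subalgebra $\mathfrak b$ of dimension at least 4. In the first case, a Borel subalgebra of $\mathfrak g$ is 3D and has a centre. In the second, $\mathfrak b$ has a 1D ideal $\C K$ by Lie's theorem. Its centralizer in $\mathfrak b$ has codimension at most 1, so it contains a 3D subalgebra in which $K$ is central.
\end{proof}

\subsection{Algebra $\slt$}

The only other complex 3D algebra is $\slt$, whose real forms are $A_{3,8}$ and $A_{3,9}$ in \cite{CD}. Let $\sigma_0,\sigma_\pm$ be invariant forms on the group, with $d\sigma_0=\sigma_+\wedge\sigma_-$ and $d\sigma_\pm=\pm\sigma_0\wedge\sigma_\pm$.

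\begin{theorem}\label{th:sl}
In a gpKE-space with the algebra $\slt$ the action is locally free. Every pKE-metric with a locally free action of $\slt$ is a constant multiple of $\alpha\tilde\alpha/(2n)+n\beta\tilde\beta$, where
\begin{gather*}
\alpha=\sigma_0+n\,dr,\quad\tilde\alpha=\sigma_0-n\,dr,\quad \beta=q_+\sigma_++q_-\sigma_-,\quad\tilde\beta=\tq_+\sigma_++\tq_-\sigma_-,\\
q_\pm'=(r\pm1)nq_\pm,\quad \tq_\pm'=(r\mp1)n\tq_\pm,\quad n=-\frac r{X-Y},\quad X=q_-\tq_+,\quad Y=q_+\tq_- .
\end{gather*}
It is determined by a solution $X(r),Y(r)$ of
\begin{equation}\label{DS}
(X-Y)X'=2r(1-r)X,\qquad (X-Y)Y'=-2r(1+r)Y,
\end{equation}
and every solution with $X\neq Y$ occurs. If $XY=0$, then $\mathcal D=0$. If $XY\ne0$ and $\mathcal D=0$, then either the type is $[\mathrm O]$ or $XY/(X-Y)^4$ is a rational function of $r$.
\end{theorem}

\begin{proof}
Let $K$ vanish at a generic point of a gpKE-space. There $\nabla K$ preserves a quartic with four distinct roots. So it acts on $H$ by a scalar, and on $\widetilde H$ by the opposite scalar. It also acts trivially on the normal space of the orbit, so the scalar is zero and $K=0$.

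Choose nonzero invariant 2-forms $\Sigma,\widetilde\Sigma$ with kernels $\widetilde H,H$ such that $\Sigma\wedge\widetilde\Sigma$ is a constant multiple of $\omega^2$. Then $d\Sigma=-A\wedge\Sigma$ and $d\widetilde\Sigma=A\wedge\widetilde\Sigma$ for an invariant connection form $A$. The Einstein condition says that $dA$ is a nonzero constant multiple of $\omega$.

The restrictions of $A$ to the orbits form a curve in $\slt^*$. Since $dA\wedge dA\neq0$, its Killing square is not constant. By an orbit-dependent right translation and a rescaling of $\Sigma,\widetilde\Sigma$ we achieve $A=r\sigma_0$. We normalize $\Sigma\wedge\widetilde\Sigma=-dA\wedge dA$.

The condition $\Sigma\wedge dA=0$ and the $\sigma_0\wedge\sigma_+\wedge\sigma_-$ component of $d\Sigma=-A\wedge\Sigma$ show that
\[
\Sigma=\sum_\pm(p_\pm dr+q_\pm\sigma_0)\wedge\sigma_\pm .
\]
The other components give $q_\pm'=(r\pm1)p_\pm$, so $(q_+,q_-)\neq0$. As $\Sigma$ is decomposable, $p_\pm=nq_\pm$. Likewise $\tilde p_\pm=\tilde n\tq_\pm$ and $\tq_\pm'=(-r\pm1)\tilde p_\pm$. The remaining freedom $\sigma_0\to\sigma_0+f\,dr$, $\sigma_\pm\to e^{\pm\int f}\sigma_\pm$ gives $\tilde n=-n$.

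The normalization now reads $n(X-Y)=-r$. This implies (\ref{DS}) and $dA=\alpha\wedge\tilde\alpha/(2n)+n\beta\wedge\tilde\beta$. The steps are reversible. For given $X,Y$, the two remaining integration constants in $q_\pm,\tq_\pm$ are absorbed by constant rescalings of $\sigma_\pm$ and of $\Sigma,\widetilde\Sigma$.

It remains to examine the invariant ASD null distributions. We have
\[
d\beta=\alpha\wedge(q_+\sigma_+-q_-\sigma_-)+rn\,dr\wedge\beta,
\]
and the same formula holds with tildes. Hence $\tilde\alpha=\beta=0$ is integrable exactly when $q_+q_-=0$, and $\alpha=\tilde\beta=0$ exactly when $\tq_+\tq_-=0$. The others are $\alpha+B\beta=\tilde\alpha+\widetilde B\tilde\beta=0$ with $B\widetilde B=-2n^2$. On such a distribution
\[
d(\alpha+B\beta)=\big(1+2B^2q_+q_-+r(B'/B+rn)\big)\,\sigma_+\wedge\sigma_- .
\]
So if $XY\ne0$, integrability requires $rb'=-2b-4b^2$ for $b=B^2q_+q_-$, and likewise for $\tilde b=\widetilde B^2\tq_+\tq_-$. Then $1/b+2$ and $1/\tilde b+2$ are constant multiples of $r^2$. Therefore $4r^4XY/(X-Y)^4=b\tilde b$ is rational. The Goldberg--Sachs theorem completes the proof.
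\end{proof}

\section{Metrics in closed form}\label{s4}

\begin{definition}
A function is \textsl{Liouvillian} if it is obtained from the coordinates by finitely many rational operations, algebraic extensions, exponentiations and integrations of closed 1-forms. A metric has \textsl{a closed form} if its components are Liouvillian in some coordinate system.
\end{definition}

Eqs.~(\ref{abel}) and (\ref{DS}) describe the integral curves of the vector fields
\begin{align*}
\vv_1&=(E-\xi^2+\delta)\,\partial_\xi+(\xi^2-4\xi-\delta)E\,\partial_E,\\
\vv_2&=(X-Y)\,\partial_r+2r(1-r)X\,\partial_X-2r(1+r)Y\,\partial_Y .
\end{align*}
We call an integral curve Liouvillian if it can be parametrized, in any manner, by Liouvillian functions of one variable $s$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:inv}
If a gpKE-metric with three Killing vectors has a closed form, then its integral curve of $\vv_1$ or $\vv_2$ is Liouvillian.
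\end{lemma}

\begin{proof}
Let $\mathcal F$ be the field generated by the components of the metric and their derivatives. At a generic point, the jets $(K,\nabla K)$ of Killing vectors are the solutions of finitely many linear equations $\pounds_K\nabla^jR=0$ \cite{Nomizu}. These have coefficients in $\mathcal F$. The bracket of two jets, the functions $\mu_K$ and the distributions $H,\widetilde H$ are determined algebraically by the jets and the curvature. So the pointwise Lie algebra of jets has a basis, algebraic over $\mathcal F$, in which the bracket has its normal form.

In the solvable case, $u_i$ and $u_{ij}$ are constant multiples of the functions $\mu_{K_i}$ and of the scalar products of the generators $K_i$ of the ideal. Differentiating $Tu=-2\operatorname{tr}M$ gives $(u_{ij})M(x,y)^t=-M^t(u_x,u_y)^t$, which determines $x$ and $y$. For diagonal $M$ we have $p=-2-yu_y$ and $e^v=x^2y^2\det(u_{ij})$. For the Jordan block, $p=xu_y$ and $e^v=x^4\det(u_{ij})$.

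In the semisimple case, $A(K)$ is a constant multiple of $\mu_K$. The functions $r,X,Y$ are values of $A$ and $\Sigma\otimes\widetilde\Sigma$ on a basis adapted to $A$.

In both cases the result does not depend on the basis, up to finitely many choices. Hence $\xi,E$, respectively $r,X,Y$, are algebraic over $\mathcal F$. Restrict them to a generic line in the chart.
\end{proof}

\begin{lemma}\label{lem:liou}
Let a polynomial vector field $\vv$ on $\C^2$ or $\C^3$ have a Zariski dense Liouvillian integral curve.
\begin{enumerate}
\item[(i)] If $\alpha\neq0$ is a rational 1-form with $\alpha(\vv)=0$ and $\alpha\wedge d\alpha=0$, then $d\alpha=\beta\wedge\alpha$ for a closed rational 1-form $\beta$.
\item[(ii)] On $\C^3$ there is a 1-form $\alpha\ne0$ with algebraic coefficients such that $\alpha(\vv)=0$ and $\alpha\wedge d\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parametrization embeds the field $F$ of rational functions in a finitely generated Liouvillian field $L$ of functions of $s$. On $F$, the derivation $\partial=d/ds$ is a multiple of $\vv$ with a factor in $L$. Choose a transcendence basis $s,t_1,\dots,t_N$ of $L$ such that $\partial t_i=f_i$ or $\partial t_i=f_it_i$, with $f_i$ algebraic over $\C(s,t_1,\dots,t_{i-1})$.

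We use K\"ahler differentials of $L$ over $\C$. The forms $\lambda_i=dt_i-f_ids$, respectively $dt_i/t_i-f_ids$, are a basis of the annihilator of $\partial$. Let $\mathcal A_i=\langle\lambda_1,\dots,\lambda_i\rangle$, let $\mathcal I_i$ be the ideal it generates, and let $\mathcal L$ be the Lie derivative along $\partial$. A form in $\mathcal A_i\setminus\mathcal A_{i-1}$ has \textsl{height} $i$, and its $\lambda_i$-coefficient is its \textsl{leading coefficient}. Since $d\lambda_i\in ds\wedge\mathcal A_{i-1}$, for $\theta$ of height $i$ we have:
\begin{quote}
$(*)$ $\mathcal L\theta\in\mathcal A_{i-1}$ if and only if the leading coefficient is constant, and in that case $d\theta\in\mathcal I_{i-1}$.
\end{quote}

(i) Rescale $\alpha$ within $L$ to have leading coefficient 1, and let $i$ be its height. The form $\mathcal L\alpha$ is proportional to $\alpha$ and lies in $\mathcal A_{i-1}$, so it vanishes.

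Suppose that $\theta$ has height $j\le i$, that $\mathcal L\theta=0$ and that $d\theta=\theta_1\wedge\alpha$. Contraction with $\partial$ gives $\theta_1(\partial)=0$. Reduction modulo $\mathcal I_{j-1}$ shows that we may take $\theta_1\in\mathcal A_{j-1}$. Then $\mathcal L\theta_1\wedge\alpha=0$ gives $\mathcal L\theta_1=0$.

Applied to $\theta=\alpha$, this gives $d\alpha=\beta\wedge\alpha$ with $\beta\in\mathcal A_{i-1}$ and $\mathcal L\beta=0$. Suppose that $d\beta\ne0$. Since $d\beta\wedge\alpha=0$, the same step gives $d\beta=\gamma\wedge\alpha$, where $\mathcal L\gamma=0$ and $\gamma$ has height $k$ smaller than that of $\beta$. From $d^2\beta=0$ we get $d\gamma\wedge\alpha=\gamma\wedge\beta\wedge\alpha$. The left side lies in $\mathcal I_{k-1}$ by $(*)$, and the right side does not. Hence $d\beta=0$.

Undoing the rescaling changes $\beta$ by a logarithmic differential. To descend to $F$, take the normalized trace to a purely transcendental extension of $F$, and give the new variables generic constant values.

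(ii) For a field $F_1$ with $F\subset F_1\subset L$ which is stable under $\vv$, let $\mathcal N(F_1)$ be the $L$-span of the differentials of $F_1$ that annihilate $\vv$. It is stable under $\mathcal L$.

The space $\mathcal N(F)$ has a basis $\theta_1,\theta_2$ of increasing heights with leading coefficients 1. By $(*)$, $\mathcal L\theta_1=0$ and $\mathcal L\theta_2=h\theta_1$. After adjoining $\int h\,ds$ to $L$, we get a basis annihilated by $\mathcal L$. Its coefficients generate a Picard--Vessiot extension $F_1$ of $(F,\vv)$ with a Galois group $\mathcal G\subset GL_2$ (see \cite{PS}).

Suppose that $\mathcal G\supset SL_2$. Then $\slt$ acts faithfully on $F_1$ by $F$-linear derivations $Z$ commuting with $\vv$. Choose $\theta\in\mathcal N(F_1)$ of least height $i$ among the forms that do not annihilate all $Z$, with leading coefficient 1. Then $\partial(\theta(Z))=(\mathcal L\theta)(Z)=0$, so each $\theta(Z)$ is constant. By minimality, each $Z$ extends to a derivation of $L$ annihilated by $\mathcal A_{i-1}$. So $(*)$ gives
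\[
0=d\theta(Z_1,Z_2)=-\theta([Z_1,Z_2]).
\]
This is impossible because $[\slt,\slt]=\slt$.

Hence the identity component of $\mathcal G$ is solvable and fixes a line. That line is spanned by a form $\alpha$ algebraic over $F$, with $\alpha(\vv)=0$ and $\pounds_\vv\alpha$ proportional to $\alpha$. In dimension 3 this implies $\alpha\wedge d\alpha=0$.
\end{proof}

If $\alpha$ in (i) has coprime polynomial coefficients, then the polar hypersurfaces of $\beta$ are invariant under $\vv$. Indeed, the leading polar term of a closed form along $f=0$ is a multiple of $df$, while $\beta\wedge\alpha$ has no pole.

\subsection{The Abel equation}

\begin{proposition}\label{pr:abel}
Eq.~(\ref{abel}) has a Liouvillian integral curve with $E\not\equiv0$ only for $\delta=\frac94$. The only such curve is $E=E_0:=\frac13(\xi-\frac32)^2(\xi+\frac32)$.
\end{proposition}

\begin{proof}
\emph{Algebraic curves.} Consider a Puiseux branch at $\xi=\infty$. Since $E_\xi/E=O(1/\xi)$, Eq.~(\ref{abel}) forces $E\sim\xi^3/3$. Repeated substitution in $E_\xi=\xi^2-4\xi-\delta+(\xi^2-\delta)E_\xi/E$ gives
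\[
3E=\xi^3-\tfrac32\xi^2+(\tfrac92-3\delta)\xi+o(\xi).
\]
The next step shows that $E_\xi$ contains the term $(3\delta-\frac{27}4)/\xi$. An algebraic function has no logarithm in its expansion, so $\delta=\frac94$. For this value $E_0$ is a solution.

Let $f(\xi,E)=0$ be an irreducible equation of the curve, of degree $N$ in $E$. Then $\vv_1f=kf$. With weights 1 and 3 for $\xi$ and $E$, the field $\vv_1$ raises weights by at most 2, so $k=k(\xi)$. The terms with $E^{N+1}$ show that we may take $f$ monic in $E$. Thus $f(\xi,0)$ is, up to sign, the product of the branches. It has degree $3N$, and its roots add up to $\frac32N$.

Putting $E=0$ in $\vv_1f=kf$ shows that these roots are $\pm\frac32$. So $f(\xi,0)$ is a multiple of $E_0^N$. Since $f(\xi,0)$ determines $k$, the quotient $f/(E-E_0)^N$ is a first integral. It is holomorphic at the zero $(-\frac12,-2)$ of $\vv_1$, where the eigenvalues are $(1\pm\sqrt{41})/2$. Their ratio is irrational, so the first integral is constant and $E=E_0$.

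\emph{Other curves} are Zariski dense. Lemma \ref{lem:liou}(i), applied to $\alpha=\iota_{\vv_1}(d\xi\wedge dE)$, gives $\beta(\vv_1)=\operatorname{div}\vv_1$ with $\beta$ holomorphic outside the invariant algebraic curves. So $\operatorname{div}\vv_1$ vanishes at every zero of $\vv_1$ outside those curves. But $\vv_1$ has a zero with $\xi^2-4\xi=\delta$ and $E=4\xi\ne0$, and there $\operatorname{div}\vv_1=-2\xi\neq0$. For $\delta=\frac94$ we take $(-\frac12,-2)$, which is not on $E=E_0$. This is a contradiction.
\end{proof}

\subsection{The semisimple system}

In the variables $D=X-Y$ and $h=(X+Y)/D$, the system (\ref{DS}) reads
\begin{equation}\label{Dh}
D'=2r(h-r),\qquad Dh'=2r(1-h^2).
\end{equation}
It has the solutions
\begin{equation}\label{twosol}
D_0=-\tfrac23r(r^2-9),\quad h_0=\frac3r;\qquad\qquad D_1=-\tfrac12r(r^2-4),\quad h_1=\frac r4+\frac1r .
\end{equation}

\begin{proposition}\label{pr:sl}
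The only invariant algebraic surfaces of $\vv_2$ are $X=0$ and $Y=0$. The only Liouvillian solutions of (\ref{DS}) with $XY\ne0$ are (\ref{twosol}).
\end{proposition}

\begin{proof}
\emph{Step 1: monodromy.} Let $\Gamma$ be the curve $(D_1,h_1)$ over $r\ne0,\pm2$. On it $XYD\neq0$. With $\vartheta=r\,d/dr$, the variation $\Delta$ of $D$ along $\Gamma$ satisfies
\begin{equation}\label{var}
(\vartheta^2-1)\Delta=\tfrac14r^2(\vartheta^2-4\vartheta-1)\Delta .
\end{equation}
In the variable $r^2/4$ this is a hypergeometric equation. Its exponents are $\pm\frac12$ at $0$, $\{0,3\}$ at $1$, and $-1\pm\frac12\sqrt5$ at $\infty$. No exponent at $0$ has an integer sum with an exponent at $\infty$, so the monodromy is irreducible \cite{BH}.

The monodromy at $1$ is unipotent. It is nontrivial, since otherwise the group would be cyclic. A finite invariant set of lines would have to consist of its unique fixed line, contrary to irreducibility. Passing to the variable $r$ replaces the group by a subgroup of index at most 2. Thus:
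\begin{quote}
(M) The monodromy along $\Gamma$ preserves no nonempty finite set of normal directions. Hence it preserves no nonconstant homogeneous polynomial on the normal plane, even up to a factor.
\end{quote}

\emph{Step 2: invariant surfaces.} Let $\vv_2f=kf$, where $f$ is irreducible and is not a multiple of $X$ or $Y$. With weights $1,3,3$ for $r,X,Y$ we see that $k=k(r)$. Write $f|_{Y=0}=X^jf_1$ with $X\nmid f_1$. Dividing the equation by $X^j$ and putting $X=0$ gives $k=2jr(1-r)$. Likewise $k=-2lr(1+r)$ for an integer $l\ge0$. So $k=0$ and $f$ is a first integral. The lowest-order term of $f-f|_\Gamma$ along $\Gamma$ contradicts (M).

\emph{Step 3: non-algebraic curves.} By Step 2, such a curve with $XY\ne0$ is Zariski dense. Suppose that it is Liouvillian. The form in Lemma \ref{lem:liou}(ii) and its conjugates define an invariant family of $d$ directions in the normal planes of $\vv_2$.

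Let $d\ge2$. On $D\ne0$ the family is given by a binary form with coprime polynomial coefficients. The zero set of its discriminant is invariant, so by Step 2 it misses $\Gamma$. The $d$ directions along $\Gamma$ then contradict (M).

Let $d=1$. Take $\alpha$ with coprime polynomial coefficients, and $\beta$ as in Lemma \ref{lem:liou}(i). By Step 2, $\beta$ is holomorphic near $\Gamma$. So $e^{-\int\beta}\alpha=dI$ for a nonconstant first integral $I$ vanishing on $\Gamma$. Continuation along $\Gamma$ multiplies $I$ by constants. Its lowest-order term contradicts (M).

\emph{Step 4: algebraic curves at infinity.} On the compact Riemann surface of such a curve let $r$ have degree $N$, and put $\varpi=2r\,dr/D$. Then
\[
dX/X=(1-r)\varpi,\qquad dY/Y=-(1+r)\varpi .
\]
These forms have at most simple poles. So on each branch at $r=\infty$, $D$ grows at least like $r^3$, and $X/Y$ has a finite nonzero limit. Faster growth would leave $X$ and $Y$ bounded. Hence $D\sim\kappa r^3$, and $X,Y$ grow like $r^{-2/\kappa}$. If $X/Y\to1$, then $\ln(X/Y)\sim-4/(\kappa r)$ and so $\kappa=-\frac12$. Otherwise $\kappa=-\frac23$.

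Let $\kappa=-\frac12$. If $D-D_1$ had a leading term of order $r^k$, with $k<3$ rational, then (\ref{Dh}) would give $k^2-4k-1=0$, as in (\ref{var}). This is impossible, so the curve is $(D_1,h_1)$.

We may now assume that $\kappa=-\frac23$ on every branch. Then $h$ has a finite limit $h_\infty\ne\pm1$, and (\ref{Dh}) gives
\[
h=h_\infty+3(1-h_\infty^2)r^{-1}-\tfrac{27}4h_\infty(1-h_\infty^2)r^{-2}+o(r^{-2}).
\]
Since $D$ contains no logarithm, $h_\infty=0$. The differences $\Delta=D-D_0$ and $\eta=h-h_0=o(r^{-2})$ satisfy
\[
\Delta'=2r\eta,\qquad D\eta'+12\eta+2r\eta^2=3\Delta/r^2 .
\]
So $\Delta$ is bounded, $\eta=O(r^{-4})$, and $\Delta=\mathrm{const}+O(r^{-2})$. Therefore, on each branch,
\begin{equation}\label{exp}
2r/D=-3r^{-2}-27r^{-4}+\mathrm{const}\cdot r^{-5}-243r^{-6}+O(r^{-7}).
\end{equation}

\emph{Step 5: residues.} Let $\varpi=\frac12d\ln(X/Y)$ have residues $\rho_j$ at points over $r=r_j$. At such a point $D$ vanishes, and the orders of $X$ and $Y$ are $(1-r_j)\rho_j$ and $-(1+r_j)\rho_j$. These differ, so the smaller is the order of $D$, and both are positive. Thus $r_j$ is real and $m_j:=-r_j\rho_j>0$.

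The sum of $2r/D$ over all branches equals $\sum\rho_j/(r-r_j)$. Comparison with (\ref{exp}) gives
\[
\sum\rho_j=0,\qquad\sum m_j=3N,\qquad\sum m_jr_j^2=27N,\qquad\sum m_jr_j^4=243N .
\]
Hence $\sum m_j(r_j^2-9)^2=0$. So all $r_j=\pm3$, and the residues over $r=3$ add up to $-N/2$.

The zeros of $h-1=2Y/D$ are exactly the poles of $\varpi$ over $r=3$. There $h-1$ and $r-3$ both have order $-2\rho_j$. These orders add up to $N$, so the two functions have the same divisor of zeros, and $h$ has degree $N$. As $h\sim3/r$ at infinity, the zeros of $h$ are exactly the poles of $r$. Therefore $(r-3)h/(h-1)$ has no zeros or poles, and it equals $-3$. This gives $h=h_0$ and $D=D_0$.
\end{proof}

\begin{corollary}\label{cor:sl}
The solutions (\ref{twosol}) give the product metric and the dancing metric. Every other solution of (\ref{DS}) with $XY\neq0$ gives a gpKE-metric.
\end{corollary}

\begin{proof}
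Let $\slt$ act diagonally on the product metric, and through the irreducible 3D representation on the dancing metric. Both actions are locally free and algebraic, so they give algebraic solutions of (\ref{DS}). The generic stabilizers on the leaf spaces of $H$ and $\widetilde H$ are semisimple, whereas $q_+q_-=0$ or $\tq_+\tq_-=0$ means a nilpotent stabilizer. So $XY\ne0$. The two metrics are not isometric, so they account for both solutions (\ref{twosol}).

Any other solution with $XY\ne0$ is Zariski dense by Proposition \ref{pr:sl}. Hence $XY/(X-Y)^4$ is not rational in $r$. Nor is the type [O], because all Killing vectors of the dancing metric are algebraic. Theorem \ref{th:sl} gives $\mathcal D\neq0$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{th:unique}
A gpKE-metric with at least three Killing vectors which has a closed form is locally isometric to the CD-metric, continued analytically.
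\end{theorem}

\begin{proof}
By Corollary \ref{cor:dim} the algebra is 3D, and by Lemma \ref{lem:inv} the integral curve is Liouvillian. Proposition \ref{pr:sl} and Corollary \ref{cor:sl} exclude $\slt$. In the solvable case, Proposition \ref{pr:abel} gives $\delta=\frac94$ and $E=E_0$. Exchanging $x$ and $y$ replaces $m$ by $1/m$. So there are only two candidates, with $m=2$ and $m=-2$.

The dancing metric $u=-3\ln(y-x^2)+\mathrm{const}$ gives an algebraic solution with $m=2$, so it is the first candidate. Only the second can be algebraically general. The CD-metric satisfies the hypotheses of the theorem \cite[Section 5]{CD}, so it is this second candidate.
\end{proof}

\section{Examples}\label{s5}

\subsection{An envelope ansatz}

Let a prime denote the derivative with respect to an auxiliary parameter $t$, and put $[a,b]=ab'-a'b$. Consider
\[
\chi=a(t)\,w+\ta(t)\,\tw+Q(t,z,\tz),
\]
where $Q$ is quadratic in $(z,\tz)$ with $Q_{z\tz}=2P(t)\neq0$. Let $\phi(w,z,\tw,\tz)$ be the value of $\chi$ at a critical point in $t$ with $\chi\chi''\ne0$. Then $\phi_i=\chi_i$ and $\phi_{i\tilde j}=\chi_{i\tilde j}-\chi_i'\chi_{\tilde j}'/\chi''$. So on the hypersurface $\chi'=0$ the metric reads
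\begin{equation}\label{metric}
\frac\Lambda6ds^2=\frac{2P\,dz\,d\tz}\chi-\frac{(a'dw+\chi_z'dz)(\ta'd\tw+\chi_{\tz}'d\tz)}{\chi\chi''}-\frac{(a\,dw+\chi_zdz)(\ta\,d\tw+\chi_{\tz}d\tz)}{\chi^2}.
\end{equation}

\begin{lemma}\label{lem:env}
Let $G=a\ta+1/P$. Suppose that for some function $\nu(t)$
\begin{equation}\label{env}
\mathcal O\chi:=G\chi''-\nu\chi'+a'\ta'\chi=\frac1{2P}\,[a,\chi_z]\,[\ta,\chi_{\tz}]
\end{equation}
holds identically. Then (\ref{metric}) is a pKE-metric.
\end{lemma}

\begin{proof}
On $\chi'=0$, a Schur complement gives
\[
\chi''\mathcal J(\phi)=\det\begin{pmatrix}\chi&\ta&\chi_{\tz}&0\\ a&0&0&a'\\ \chi_z&0&2P&\chi_z'\\0&\ta'&\chi_{\tz}'&\chi''\end{pmatrix}
=[a,\chi_z][\ta,\chi_{\tz}]-2P(a\ta\chi''+a'\ta'\chi).
\]
By (\ref{env}) the right side is $2\chi''$, so (\ref{feff}) holds.
\end{proof}

\subsection{Type and number of symmetries}

Our examples are asymptotic to the product metric. Their type and their symmetries can be read from the first correction.

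\begin{lemma}\label{lem:pert}
Let $\phi_\varepsilon$ be an analytic family of solutions of (\ref{feff}) with
\[
\ln\phi_\varepsilon=\mathrm{const}+\tfrac23\ln(xy)+\varepsilon\,x^{-2/5}y^{-4/5}\,\ell+O(\varepsilon^2),\qquad \ell=k_1(w-\tw)+k_2(z-\tz)\ne0 .
\]
For small $\varepsilon\neq0$ the metric is algebraically general. It has at most two Killing vectors, and at most one if $k_1k_2\neq0$. If the family is real for $x,y>0$, all three real types occur.
\end{lemma}

\begin{proof}
Take $e_1=\partial_w$ and $e_2=\partial_z$. At $\varepsilon=0$ the only nonzero coefficient of the quartic is the constant $c_2$. Expanding the discriminant gives $\mathcal D=81c_2^4c_0c_4+O(\varepsilon^3)$. Let $v=x^{-2/5}y^{-4/5}\ell$. Linearizing the curvature gives, up to a common nonzero constant and terms $O(\varepsilon^2)$,
\[
c_0=\varepsilon x^4\Big(\partial_w+\frac2y\Big)\Big(\partial_{\tz}+\frac2x\Big)v_{w\tz},\qquad
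c_4=\varepsilon y^4\Big(\partial_{\tw}+\frac2y\Big)\Big(\partial_z+\frac2x\Big)v_{z\tw}.
\]
These equal $\frac{24}{625}\varepsilon\,x^{8/5}y^{-14/5}\ell_+$ and $\frac{24}{625}\varepsilon\,x^{-12/5}y^{6/5}\ell_-$, where
\[
\ell_\pm=\ell\mp(\tfrac52k_1y-5k_2x).
\]
Hence $\mathcal D/\varepsilon^2$ tends to a nonzero multiple of $\mathcal D_0=x^{-4/5}y^{-8/5}\ell_+\ell_-$. In the real case the pair $(\ell_+,\ell_-)$ takes the signs $(+,+)$, $(-,-)$ and $(+,-)$. These split the two double roots in the three possible ways.

Suppose that there are $d$ independent Killing vectors for a sequence $\varepsilon\to0$. Their spaces of jets at a point subconverge in the Grassmannian. The limit is a $d$-dimensional space of Killing vectors of the product metric, all annihilating $\mathcal D_0$. Each has the form
\[
K=A(w)\partial_w-A(-\tw)\partial_{\tw}+B(z)\partial_z-B(-\tz)\partial_{\tz},
\]
with $A=A_0+A_1w+A_2w^2$ and $B=B_0+B_1z+B_2z^2$.

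Both $K\ln x$ and $K\ln y$ are polynomials, and $\ell_+,\ell_-$ are not proportional. So $K\mathcal D_0=0$ implies that $\ell_\pm$ divides $K\ell_\pm$. We have $\ell_+=-\frac12k_1(3w+7\tw)+2k_2(3z+2\tz)$. Evaluating the quadratic part of $K\ell_+$ at $(w,\tw,z,\tz)=(7,-3,0,0)$ and $(0,0,2,-3)$ gives $k_1A_2=k_2B_2=0$.

Thus $K\ell_\pm$ is a constant multiple of $\ell_\pm$. Then $K\ln(xy^2)$ is constant, so $A_2=B_2=0$. Writing $K\ell_+=\lambda\ell_+$, we are left with
\[
k_1A_0+k_2B_0=0,\qquad k_1(A_1-\lambda)=k_2(B_1-\lambda)=0,\qquad5\lambda=4A_1+2B_1 .
\]
The solution space has dimension 1 if $k_1k_2\neq0$, and dimension 2 otherwise.
\end{proof}

We apply the lemma by putting $t=\varepsilon\sigma$ and multiplying $w,\tw,z,\tz$ by $\varepsilon^{-5}$. Suppose that this gives
\begin{equation}\label{scal}
\varepsilon^{20/3}\chi=\sigma^{-5/3}\big(y+\tfrac23\sigma^5x^2+\varepsilon\sigma\ell\big)+O(\varepsilon^2).
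\end{equation}
At $\varepsilon=0$ there is a nondegenerate critical point $\sigma^5=3y/(4x^2)$, with critical value $\frac32\sigma^{-5/3}y=\mathrm{const}\cdot(xy)^{2/3}$. The first correction to $\ln\phi$ is $\frac23\varepsilon\sigma\ell/y$, a nonzero multiple of $\varepsilon x^{-2/5}y^{-4/5}\ell$. So Lemma \ref{lem:pert} applies. All members of the family with $\varepsilon\ne0$ are open pieces of the original space.

\subsection{Two Killing vectors}

\begin{theorem}\label{th:two}
The function
\begin{equation}\label{ex2}
\chi=t^{-5/3}\Big(w+\tw+t\,(z-\tz)+\tfrac23t^5(z+\tz)^2-\tfrac1{40}t^{-3}\Big)
\end{equation}
defines through (\ref{metric}) a gpKE-metric with exactly two Killing vectors. All three real types occur on it.
\end{theorem}

\begin{proof}
Use $\ln t$ as the parameter, and let $\vartheta=t\,d/dt$. Here $a=\ta=t^{-5/3}$, $P=\frac23t^{10/3}$ and $G=\frac52a^2$. For a suitable $\nu$ we have $\mathcal O=\frac52a^2(\vartheta+\frac53)(\vartheta+\frac23)$. Also
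\[
[a,\chi_z]=a(10Px+t^{-2/3}),\qquad[a,\chi_{\tz}]=a(10Px-t^{-2/3}).
\]
Both sides of (\ref{env}) equal $a^2(50Px^2-\frac34t^{-14/3})$.

The expansion (\ref{scal}) holds with $\ell=z-\tz$. The fields $\partial_w-\partial_{\tw}$ and $3(w\partial_w+\tw\partial_{\tw})+4(z\partial_z+\tz\partial_{\tz})$ multiply $\phi$ by constants, so they are Killing vectors. Lemma \ref{lem:pert} gives the rest.
\end{proof}

\begin{remark}
The same computations apply to $\chi=t^{-5/3}(y+t+\frac23t^5x^2)$, with $\ell_\pm=1$. This gives an algebraic gpKE-metric with three Killing vectors. By Theorem \ref{th:unique} it is the CD-metric.
\end{remark}

\subsection{One Killing vector}

Let $c$ be a constant, and put $\Pi=t-t^3$ and
\[
p(t)=(1+t)^2(1+3t+3t^2-9t^3)=1+5t+10t^2-15t^4-9t^5 .
\]
Define
\begin{align*}
a&=\Pi^{-5/3}p(t),\qquad\ta=\Pi^{-5/3}p(-t),\qquad P=\frac{2\,\Pi^{10/3}}{3(1-t^2)^3(1-12t^2-9t^4)},\\
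f&=c\Big(\frac1{t^5}-\frac{40}{3t^3}+\frac{95}t+20\ln\frac{1+t}{1-t}\Big),\\
S&=-\tfrac23c^2\,t^{-5}\,\Pi^{-5/3}\,(1-15t^2+90t^4-405t^6+405t^8).
\end{align*}

\begin{theorem}\label{th:one}
The function
\begin{equation}\label{ex1}
\chi=aw+\ta\tw+P\,(z+\tz+f)^2+S
\end{equation}
defines through (\ref{metric}) a gpKE-metric. It has exactly one Killing vector if $c\ne0$, and exactly two if $c=0$. For real $c$, all three real types occur on it.
\end{theorem}

\begin{proof}
Put $W=[\ta,a]$, $\nu=GW'/W$ and $\Phi=W'/W+\big(2G'-3(a\ta)'\big)/G$. We compare coefficients in (\ref{env}), using $1/P=G-a\ta$.
\begin{itemize}
\item The coefficients of $w$ and $\tw$ give $\mathcal Oa=\mathcal O\ta=0$. By the choice of $\nu$, this means $\big(\ln(a'/\ta')\big)'=W/G$.
\item The coefficient of $(x+f)^2$ gives $\mathcal OP=2[a,P][\ta,P]/P$. Given $\mathcal Oa=0$, this reads $G[a,P]'-\nu[a,P]=2a[a,P][\ta,P]/P$. Since $[a,P]=-P^2(a/P)'$, it is equivalent to $\big(\ln(a/P)'\big)'=\Phi+W/G$.
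\item The coefficient of $x+f$ gives $f''=\Phi f'$.
\item The remaining term gives $\mathcal OS=-2f'^2$.
\end{itemize}
With $\Pi'=1-3t^2$, direct calculation gives
\begin{gather*}
a'=-\tfrac53\Pi^{-8/3}\Pi'^2(1+t)^2,\qquad\ta'=-\tfrac53\Pi^{-8/3}\Pi'^2(1-t)^2,\\
G=\tfrac52\Pi^{-10/3}\Pi'^3(1-t^2)^2,\qquad\frac WG=\frac4{1-t^2},\qquad
-\frac{3(a\ta)'}G=\frac{4(1+3t^2)}{\Pi\,\Pi'}=\Big(\ln\frac{\Pi^4}{\Pi'^6}\Big)',\\
\Big(\frac aP\Big)'=-\frac{15}2\,\frac{\Pi'^3(1+t)}{t^6(1-t)^3},\qquad f'=-\frac{5c\,\Pi'^3}{t^6(1-t^2)} .
\end{gather*}
So $\Phi$ is the logarithmic derivative of $t^{-6}\Pi'^3/(1-t^2)$, and the first three conditions hold.

By variation of constants, the last condition is solved by $S=ua+\tilde u\ta$ with
\[
u'=-\frac{2f'^2\ta}{GW}=-2c^2t^{-7}p(-t),\qquad\tilde u'=\frac{2f'^2a}{GW}=2c^2t^{-7}p(t).
\]
Take $u=2c^2t^{-6}b(-t)$ and $\tilde u=-2c^2t^{-6}b(t)$, where $b=\frac16+t+\frac52t^2-\frac{15}2t^4-9t^5$. This gives the stated $S$. So the metric is pKE.

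Near $t=0$ we have $a=t^{-5/3}(1+5t+O(t^2))$ and $\ta=t^{-5/3}(1-5t+O(t^2))$. The functions $P$, $f$, $S$ equal $\frac23t^{10/3}$, $ct^{-5}$, $-\frac23c^2t^{-20/3}$, each up to a factor $1+O(t^2)$. The rescaling therefore gives
\[
\varepsilon^{20/3}\chi=\sigma^{-5/3}\big(y+\tfrac43cx+\tfrac23\sigma^5x^2+5\varepsilon\sigma(w-\tw)\big)+O(\varepsilon^2).
\]
In the coordinates $w+\frac43cz$ and $\tw+\frac43c\tz$ this is (\ref{scal}), with $k_1=5$ and $k_2=-\frac{20}3c$.

The field $\partial_z-\partial_{\tz}$ is always a Killing vector. For $c=0$, so is $2(w\partial_w+\tw\partial_{\tw})+z\partial_z+\tz\partial_{\tz}$. Lemma \ref{lem:pert} gives the rest.
\end{proof}

\begin{remark}
The equation $\chi'=0$ is linear in $\tw$, and the fractional powers cancel in (\ref{metric}). Hence the metric of Theorem \ref{th:two} is rational in the coordinates $(t,w,z,\tz)$. The metric of Theorem \ref{th:one} is rational in $(t,w,z,\,z+\tz+f)$, because $f'$ is rational.
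\end{remark}

\begin{remark}
In (\ref{ex1}) take $t$ and $c$ imaginary, $\tz=\bar z$ and $\tw=-\bar w$. Then $\chi$ is real up to a constant factor, and the limiting product is a product of two hyperbolic planes. Near that limit, and for the appropriate sign of $\Lambda$, we obtain an explicit Riemannian K\"ahler--Einstein metric. For $c\neq0$ it has a single Killing vector, and its ASD Weyl tensor generically has three distinct eigenvalues.
\end{remark}

\section{Concluding remarks}

The case of maximal symmetry is now settled over $\C$. The maximum is three Killing vectors, the field equations are (\ref{abel}) or (\ref{DS}), and the CD-metric is the only closed-form gpKE-metric among their solutions. Any further explicit example must therefore have fewer symmetries, and (\ref{ex2}) and (\ref{ex1}) show that such examples exist. By \cite{BMN}, each of them also gives an explicit $(2,3,5)$-distribution with an algebraically general Cartan quartic.

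Two parts of the question \textbf{Q} remain open. We know no closed-form gpKE-metric without Killing vectors. We also know none whose Killing algebra is exactly 2D and abelian, since the 2D algebras found here are non-abelian.

\begin{thebibliography}{99}

\bibitem{AN} An D. and Nurowski P., \textsl{Twistor space for rolling bodies}, Commun. Math. Phys. 326, 393--414 (2014)

\bibitem{BH} Beukers F. and Heckman G., \textsl{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95, 325--354 (1989)

\bibitem{BMN} Bor G., Makhmali O. and Nurowski P., \textsl{Para-K\"ahler-Einstein 4-manifolds and non-integrable twistor distributions}, Geom. Dedicata 216, 9 (2022)

\bibitem{Casale} Casale G., \textsl{Morales--Ramis theorems via Malgrange pseudogroup}, Ann. Inst. Fourier 59, 2593--2610 (2009)

\bibitem{Ch1} Chudecki A., \textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: Part I}, J. Geom. Phys. 179, 104591 (2022)

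\bibitem{Ch2} Chudecki A., \textsl{Hyperheavenly spaces and their application in Walker and para-K\"ahler geometries: Part II}, J. Geom. Phys. 188, 104826 (2023)

\bibitem{CD} Chudecki A. and Dobrski M., \textsl{An example of algebraically general para-K\"ahler Einstein space}, arXiv:2511.18391 (2025)

\bibitem{DS} Dancer A.S. and Strachan I.A.B., \textsl{K\"ahler--Einstein metrics with $SU(2)$ action}, Math. Proc. Camb. Phil. Soc. 115, 513--525 (1994)

\bibitem{Feff} Fefferman C., \textsl{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103, 395--416 (1976)

\bibitem{MR} Maschler G. and Ream R., \textsl{On the completeness of some Bianchi type A and related K\"ahler--Einstein metrics}, arXiv:2007.06471 (2020)

\bibitem{Nomizu} Nomizu K., \textsl{On local and global existence of Killing vector fields}, Ann. of Math. 72, 105--120 (1960)

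\bibitem{PH} Pleba\'nski J.F. and Hacyan S., \textsl{Null geodesic surfaces and Goldberg--Sachs theorem in complex Riemannian spaces}, J. Math. Phys. 16, 2403 (1975)

\bibitem{PS} van der Put M. and Singer M.F., \textsl{Galois Theory of Linear Differential Equations}, Springer (2003)

\bibitem{Singer} Singer M.F., \textsl{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333, 673--688 (1992)

\bibitem{Tod} Tod K.P., \textsl{Scalar-flat K\"ahler and hyper-K\"ahler metrics from Painlev\'e-III}, Class. Quantum Grav. 12, 1535--1547 (1995)

\end{thebibliography}
\end{document}
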